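# Direction Memory of Maximum Static Friction with Unbounded Contrast in a System with Two Particles in a Periodic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two repelling, overdamped particles in a symmetric periodic field can remember the direction of their last slide. Awazu found this numerically in a narrow range of couplings, where reversing a slide takes at most about 1.17 times the force needed to resume it. We prove that this ratio can be arbitrarily large. For an explicit flat-topped repulsive force, the memory exists at every coupling $1/2\le c<1$, and the ratio exceeds $(1+c)/[1.12(1-c)]$. We also derive the phase diagram of the original sinusoidal model. Its memory range is a single interval with lower end $\sqrt{10\sqrt5-22}$. In both systems, a symmetric periodic force produces stable drift in either direction, and one pulse reverses the drift.

---

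The force needed to set a contact in motion is often a record of its past [1]. Awazu [2] found a small mechanical example: two overdamped particles whose maximum static friction is lower in the direction of the previous slide than against it. The simulations showed this for couplings $0.59\lesssim c\lesssim0.66$, together with rectification of an alternating force. The two friction values were derived from force balance. Which value is selected, and where a slide stops, were determined numerically.

Related effects occur in Josephson junctions with a double-well energy, where the previous current selects one of two critical currents [3–5]. That mechanism requires inertia, and the ratio of the two currents is bounded in the symmetric models of Refs. [3,5]. An internal coordinate can also break mirror symmetry [6], and spontaneous directed motion has been found for ac-driven overdamped dimers [7]. We know of no earlier proof of direction memory in these overdamped systems, nor of an example with an unbounded ratio.

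In this paper, we first prove the phase diagram and the rectification of the sinusoidal model. We then change the force profile and show that the lower threshold can tend to zero while the upper one approaches the largest force any configuration can bear.

We consider
$$\dot x_1=cf(x_1-x_2)+f(x_1)+F,\qquad \dot x_2=cf(x_2-x_1)+cf(x_2).\tag{1}$$
Here $f$ is odd, Lipschitz, $L$-periodic and positive on $(0,L/2)$, so all interactions are repulsive. After rescaling, the model of Ref. [2] is $f=\sin$, $L=2\pi$. We take $0<c\le1$ and $|F|\le3$, which covers all thresholds below.

With $x=x_1$, $y=x_2-L/2$ and $\varphi(y)=f(L/2-y)$, Eq. (1) becomes
$$\dot x=P=F+f(x)-c\varphi(x-y),\qquad \dot y=Q=c[\varphi(x-y)-\varphi(y)].\tag{2}$$
It is symmetric under $(x,y,F)\to(-x,-y,-F)$. Since $(P,Q)=(F,0)-\nabla V$ for a periodic function $V$,
$$F\dot x=P^2+Q^2+\dot V.\tag{3}$$
Thus, at constant $F>0$, a solution either approaches the set of equilibria or has $x\to\infty$. In the second case we say that it *slides*. A point of the *diagonal* $x=2y$ is an equilibrium when
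$$F=G(y)=c\varphi(y)-f(2y).\tag{4}$$

Friction is measured quasistatically. We change $F$ in small steps, let the solution relax after each step, and disregard exact landings on saddles. The maximum static friction is the force at which sliding begins. The system has *direction memory with thresholds $r<R$* if the following hold.

- There is a branch $B(F)$, $-R<F<r$, of stable equilibria, and sliding begins at both of its ends.
- When $F$ is lowered, a forward slide continues down to $F=r$ and ends on $B$.

By symmetry, backward slides then end on the branch $A(F)=-B(-F)$. Resuming a slide takes the force $r$, and reversing it takes $R$.

For $f=\sin$, define $\alpha\in(0.56,\pi/4)$ and $r$ by the force-balance formulas of Ref. [2]:
$$\cos\alpha=\frac{c+\sqrt{c^2+32}}8,\qquad r=\sin2\alpha-c\sin\alpha .$$

**Theorem 1.** *Let $f=\sin$ and $c_-=\sqrt{10\sqrt5-22}=0.6005\ldots$. There is a number $c_+\in[0.64,0.69]$ with the following properties.*

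*I) For $c\le c_-$, the maximum static friction is $r$, whatever the history.*

*II) For $c_-<c<c_+$, there is direction memory with thresholds $r$ and $R=c$.*

*III) For $c_+<c\le1$, the maximum static friction is $c$, whatever the history. A forward slide stops at a force $F_h\in(r,c)$ and ends on $A$.*

We prove this in eight steps.

*1. Equilibria.* Here $Q=2c\cos(x/2)\sin(x/2-y)$. The strip $|y|\le\pi/2$ is forward invariant and contains the stable states, so we work in it. Modulo $2\pi$, its equilibria lie on the diagonal or on $x=\pi$.

On the diagonal, the Jacobian is symmetric, with $Q_y<0$ and determinant $c\cos y\,G'(y)$. The function $G=c\sin y-\sin2y$ rises from $-c$ to $r$ on $[-\pi/2,-\alpha]$, falls to $-r$ at $\alpha$, and rises to $c$ at $\pi/2$. These three pieces give the stable branch $B$, a saddle $M$, and the stable branch $A$. At $F=r$, the branches $B$ and $M$ merge in a nondegenerate saddle-node $N=(-2\alpha,-\alpha)$.

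On $x=\pm\pi$ we have $P=F-c\sin y$. For $|F|<c$ this gives saddles $S_\pm=(\pm\pi,y_S)$, where $\sin y_S=F/c$. Their Jacobian is
$$\begin{pmatrix}\kappa-1&-\kappa\\-\kappa&0\end{pmatrix},\qquad \kappa=\sqrt{c^2-F^2}.\tag{5}$$

The inequality $r<c$ means $c>\max_{0\le y\le\pi/2}\sin2y/(1+\sin y)$. With $s=\sin y$, the square of this quotient is $4s^2(1-s)/(1+s)$. Its maximum occurs at $s^2+s=1$ and equals $10\sqrt5-22$. Hence $r<c$ exactly when $c>c_-$.

*2. A barrier for $F\le r$.* Let $c\ge1/2$. Let $\Lambda$ consist of the vertical segment from the bottom of the strip to $N$, followed by the segment
$$x=-2\alpha-s/2,\qquad y=-\alpha+s,\qquad 0<s\le\pi/2+\alpha .$$
On the vertical part, $P=F-r+c[\sin(2\alpha+y)-\sin\alpha]\le0$. On the slanted part, put $u=5s/4<3$ and $\beta=\alpha+u/5<\pi/2$. Then
$$P+Q/2=F-r+G(\beta)-G(\alpha)-c\sin\beta\,(1-\cos u).$$

Since $G'(\alpha)=0$ and $G''\le4$ on $[0,\pi/2]$, we have $G(\beta)-G(\alpha)\le0.08u^2$. For $u\le2$, we have $\sin\beta>0.53$ and $1-\cos u>0.35u^2$. For $2\le u<3$, we have $\sin\beta>0.81$ and $1-\cos u>0.22u^2$. In both cases $P+Q/2<0$. So no solution crosses $\Lambda$ to the right while $F\le r$, even if $F$ depends on time.

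For $c<1/2$, the line $x=-\pi/2$ is a barrier up to $F=1-c>c$. Thus, for every $c<c_-$, the loss of $A$ at $F=c$ only transfers the system to $B$. For $c\le c_-$, no equilibrium exists when $|F|>r$. This proves I).

*3. Three possible fates.* From now on, let $c>c_-$. Take $r\le F<c$ and consider the cell $|x|<\pi$. There $y$ decreases above the diagonal and increases below it. Write $A=(2y_A,y_A)$. Equation (4) gives $y_A>y_S$.

At heights below $y_A$, the flow crosses the diagonal to the right, except at $N$ when $F=r$. Consider a solution below the diagonal with $y<y_S$ that does not tend to $N$. It has exactly one of three types:

- (p) It passes through $x=\pi$ below $S_+$.
- (s) It tends to $S_+$.
- (a) It reaches the height $y_S$ with $x<\pi$.

Types (p) and (a) persist under small perturbations.

A solution of type (a) tends to $A$. Indeed, $P<0$ on $x=\pi$ above $S_+$. The solution therefore either stays below the diagonal and tends to $A$, or enters the rectangle $[2y_A,\pi]\times[y_A,\pi/2]$. The flow points into this rectangle: on its left side, $P=c[\sin y_A-\sin(2y_A-y)]\ge0$, and the other sides were checked above. Its only equilibrium is $A$.

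Two orbits are important. The first is the unique orbit $\Gamma$ leaving $N$ at $F=r$. It is tangent to the diagonal and enters the region below it.

The second is the unstable separatrix $\gamma_F$ entering the cell from $S_-$. By Eq. (5), it starts downward. For $F>r$ it crosses the diagonal and has one of the three types.

For $F=r$, the barrier $\Lambda$ forces $\gamma_r$ to tend to $N$. The same holds for every orbit entering below $S_-$. For $F$ just above $r$, orbits near $N$ leave along $\Gamma$. Consequently, if $\Gamma$ has type (p) or (a), then $\gamma_F$ has the same type for $F$ just above $r$.

*4. Uniqueness of the sliding state.* In the open strip, define $z$ by $\sinh z=\tan y$. Then
$$\dot z=c[\sin x-(1+\cos x)\sinh z].$$
With $C=\cos y$, the divergence of the vector field in the coordinates $(x,z)$ is
$$\Delta=(1-cC-c/C)\cos x-c\sin y\sin x-c/C .$$
The squares of the coefficients of $\cos x$ and $\sin x$ add up to
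$$c^2/C^2+1+3c^2-2c(C+1/C)\le c^2/C^2-(1-c)(3c-1).$$
Hence $\Delta<0$, apart from isolated zeros when $c=1$. By Dulac's argument [8], at most one periodic orbit winds around the cylinder $x\bmod2\pi$, and it is hyperbolic and attracting. We call it $Z(F)$.

If $\gamma_F$ has type (p), the return map on $x=-\pi$ is increasing and sends $[-\pi/2,y_S)$ into a compact subinterval. Thus $Z(F)$ exists and attracts every sliding solution. For $F>c$ the same follows from the section $x=\pi/2$, on which $P>0$.

At $F=c$, the only equilibrium is $(\pi,\pi/2)$, and no other solution in the strip tends to it. On its right, $y$ decreases. On its left, $\dot z\le c\sin x\le c\dot x$, so $z$ cannot diverge. The return map on $x=\pi/2$ is therefore defined everywhere at $F=c$, and also for nearby $F$. In particular, $\gamma_F$ has type (p) for $F$ just below $c$.

*5. Dependence on $F$.* Suppose that $\gamma_F$ has type (s), and let it cross the diagonal at $t=0$. On a vertical section through that point, let $d$ be the $z$-coordinate of $\gamma_F$ minus that of the stable separatrix of $S_+$. Melnikov's formula [8,9] gives
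$$\frac{\partial d}{\partial F}=-\frac1{\dot x(0)}\int_{-\infty}^\infty w\,\dot z\,dt,\qquad w(t)=\exp\Big(-\int_0^t\Delta\,dt'\Big).$$
Both $w-1$ and $\dot z$ have the sign of $t$. Also $\int\dot z\,dt=0$, because $S_-$ and $S_+$ have equal heights. Therefore
$$\int w\dot z\,dt=\int(w-1)\dot z\,dt>0 .$$
So, as $F$ increases through any value of type (s), the type changes from (a) to (p). There is at most one such value in $(r,c)$.

*6. Dependence on $c$.* Below the diagonal, $\Gamma$ is a graph $x=X_c(y)$ with slope $P/Q$. The function $Q/c$ does not depend on $c$. At $F=r(c)$, the identity $r'(c)=-\sin\alpha$ gives
$$\frac{\partial}{\partial c}\frac Pc=-\frac{\sin2\alpha+\sin x}{c^2}<0\qquad(-2\alpha<x\le\pi).$$

Let $c'>c$. Since $\alpha$ decreases with $c$, the graph $X_{c'}$ starts on the diagonal, to the left of $X_c$. By the last inequality it stays to the left. The height $y_S=\arcsin(r/c)$ also decreases with $c$.

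Hence, if $\Gamma$ is not of type (p) at $c$, it is of type (a) at every $c'>c$. There is thus a single value $c_+$, with type (p) below it and type (a) above it.

*7. Bounds on $c_+$.* At $c=0.64$ we have $r>0.5763$ and $y_S>\pi/3$. On the line $x=3y$, $0\le y\le\pi/3$,
$$P-3Q=r-\sqrt{1-C^2}\,[0.7184-4(C-0.64)^2].$$
Put $v=C-0.56$. Tangent lines bound the two factors above by $0.83-0.75v$ and $0.6928+0.64v$. The product of these bounds is less than $0.5752$, so $P-3Q>0$. Therefore $\Gamma$ stays to the right of this line and has type (p).

At $c=0.69$ we have $0.546<r<0.547$, $5\kappa>2.1$ and $y_S+\alpha<\pi/2$. On the line $(x,y)=(\pi-2u,y_S-u)$, $0<u\le y_S+\alpha$,
$$P-2Q=\sin u\,[r\tan(u/2)+2\cos u-5\kappa].$$
Since $\cos u\le1-\tan^2(u/2)$ here, the bracket is at most $2+r^2/8-5\kappa<0$. Therefore $\Gamma$ stays to the left of this line and is not of type (p). This proves $0.64\le c_+\le0.69$.

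*8. Starting and stopping.* Let $c_-<c<c_+$. By Steps 3–5, $Z(F)$ exists for every $F>r$. At $F=r$, a solution near $N$ either tends to $N$ or follows $\Gamma$ to the next copy of $N$, where $\Lambda$ holds it. The loop $\Gamma\cup\{N\}$ is thus asymptotically stable on the cylinder. It has a small closed neighborhood $U$ that is forward invariant for all $F(t)$ near $r$.

For $F$ just above $r$, the set $U$ contains no equilibrium. Sliding therefore starts when $B$ disappears, and $Z(F)\subset U$. For $F$ just below $r$, sliding is impossible, and the only equilibria in $U$ are $B$ and $M$. Thus the slide ends on $B$. This branch persists down to $F=-c$, beyond which no equilibrium exists. This proves II).

Let $c>c_+$. When $B$ disappears, the system follows $\Gamma$ to $A$ and stays there until $F=c$. By Steps 3–5, $\gamma_F$ has type (s) at exactly one $F_h\in(r,c)$.

The trace in Eq. (5) is negative. By the Andronov–Leontovich theorem [9], a stable cycle is born from this homoclinic loop on the side of type (p). By uniqueness, that cycle is $Z(F)$. Just below $F_h$, solutions near the loop leave along the other unstable separatrix of $S_+$, which leads to $A$ by Step 3. This proves III). ∎

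The boundary $c_+$ is the point where the saddle-node $N$ connects to the saddle $S_+$. Theorem 1 corrects the numerical value $0.59$ for $c_-$. It also shows that $R/r<0.69/0.546<1.27$ throughout case II).

We next show that the memory produces rectification at finite driving frequency. The result covers the parameters $c=0.63$, $F_0=0.61$ simulated in Ref. [2].

**Theorem 2.** *In case II), let $F=F_0\sin(t/T)$ with $r<F_0<R$. For every sufficiently large integer $n$, there is an open interval of $T$ in which two asymptotically stable solutions coexist, advancing by $nL$ and $-nL$ per cycle. One half-wave against the drift, with amplitude above $R$ and suitable duration, transfers the system from one to the other.*

We use a standard fact about slowly varying parameters [10]. A solution follows a compact family of exponentially stable equilibria or hyperbolic attracting cycles, uniformly for initial data in a compact part of the basin.

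Start at $B(0)$ with a negative half-wave, and let $T$ be large. The solution follows $B$ until $F$ approaches $r$. It then passes through $U$, follows $Z(F)$, and is in $U$ again at the time $t_*$ when $F$ has fallen back to $r$. The position $x(t_*)$ is continuous in $T$ and tends to infinity with $T$, by Eq. (3). For every large $n$, we can therefore choose $T$ so that $x(t_*)=(n-\frac12)L$.

Shift $x$ by $-nL$, and let $W$ be the part of $U$ between $x=-3L/4$ and $\Lambda$. Since $P>0$ on that line, $W$ is forward invariant for $F$ in some interval $[r_1,r]$ with $r_1<r$. For $r_1\le F<r$, its only equilibrium is $B(F)$, because $M$ lies beyond $\Lambda$. Hence the solution is captured by $B$ and ends the cycle arbitrarily close to $B(0)$.

Now take a small closed disk of initial data around $B(0)$. The negative half-wave contracts it by a factor $e^{-\lambda T}$, with $\lambda>0$ fixed. For any $\varepsilon>0$ and large $T$, the positive half-wave expands distances near our solution by at most $e^{\varepsilon T}$, for the following reasons.

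- Near $B(F)$ there is no expansion, because $V$ is convex there.
- The intervals with $|F-r|\le\varepsilon'$ last only $O(\varepsilon'T)$, and $\varepsilon'$ is arbitrary.
- Along $Z(F)$, for $r+\varepsilon'\le F\le F_0$, the derivative of the time-$t_0$ flow is bounded by a constant $C_0$ independent of $t_0$. For large $T$, the growth rate is thus at most $t_0^{-1}\log(2C_0)$, and $t_0$ is arbitrary.

The shifted period map is therefore a contraction of the disk into its interior. This persists for nearby $T$. Its fixed point gives one solution, and symmetry gives the other.

Finally, a slow positive half-wave of amplitude above $R$ brings a state near $A(0)$ to $Z(F)$. Choosing its duration as above leaves the state in the disk. ∎

The restriction to intervals of $T$ is natural. The final position is continuous and unbounded in $T$, so it cannot be near a copy of $B(0)$ for all large $T$. Similar exceptional parameters are known for slow–fast flows on a torus [11].

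We now remove the bound on $R/r$. Let $L=24$ and
$$\tfrac12\le c<1,\qquad\delta=1-c,\qquad\eta=\delta/60 .$$
Take the odd periodic force defined by
$$f(x)=\min\{x/2,\ 1+3\eta(x-2),\ 1+\eta(14-x),\ 12-x\},\qquad0\le x\le12.\tag{6}$$
It is concave on this interval, with a nearly flat top and maximum $f(5)=1+9\eta$.

**Theorem 3.** *For every $c\in[1/2,1)$, system (1) with the force (6) has direction memory with*
$$r=\delta+(9-\tfrac92c)\eta,\qquad R=1+c+(9c+4)\eta .$$
*In particular,*
$$\frac Rr>\frac{1+c}{1.12\,(1-c)}\longrightarrow\infty\qquad(c\to1).$$
*The conclusions of Theorem 2 also hold if each half-wave is followed by a pause $KT$ at $F=0$, where $K$ depends only on $c$.*

No equilibrium can bear more than $(1+c)\max f=R+5\eta$. The upper threshold is therefore asymptotically the largest possible.

The mechanism is as follows. During a slide, the flat top keeps the second particle near $y=0$, where the first can pass it easily. When the slide stops, the second particle drifts to a position where it blocks reverse motion.

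For the proof, put $b=(1+2\eta)/(1-\eta)\in(1,1.03)$. Then
$$\varphi(y)=\begin{cases}y,&0\le y\le b,\\ 1+\eta(y+2),&b\le y\le7,\\ 1+3\eta(10-y),&7\le y\le10,\\ (12-y)/2,&10\le y\le12.\end{cases}$$
Note that $c|\varphi|<1$ everywhere and $\varphi\le-1$ on $[14,23]$. Since $\varphi$ is largest at $7$, the strip $|y|\le7$ is forward invariant. We work in it and write $r_0=\delta+4\eta<r$.

*1. Equilibria.* The odd function $G$ takes values in $[-\delta,0]$ on $[0,b]$. It decreases to $-r$ on $[b,5/2]$ and increases to $R$ on $[5/2,7]$. The last piece is the branch $A$. It is exponentially stable, because near it the Hessian form of $V$ is, almost everywhere,
$$-f'(x)\xi^2+c\varphi'(x-y)(\xi-\zeta)^2+c\varphi'(y)\zeta^2,$$
with all three coefficients at least $c\eta$. Its mirror image $B$ meets a saddle branch $M$ at $N=(-5,-5/2)$ when $F=r$.

The other equilibria with $y\ge0$ have $x\equiv y+y^*\pmod{24}$, where $y^*\in[7,12]$ and $\varphi(y^*)=\varphi(y)$. The corresponding force is $F=c\varphi(y)-f(x)$.

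For $y\le1$, this gives $x=12-y$ and $F=-\delta y$. On $1\le y\le b$, the position $x$ moves linearly from $11$ to $(28+2b)/3$. For $y\ge b$, it equals $(28+2y)/3$. Thus $10\le x\le14$ throughout, and $x\le11$ for $1\le y\le2$. It follows that $-r_0\le F\le R$, with $F\le0$ when $y\le2$.

By symmetry, no equilibrium exists for $|F|>R$. For $F>r_0$, the only equilibria with $y\le2$ are $B$ and $M$, and these disappear at $F=r$.

*2. A trapping channel.* Let $Y(x)$ be the $24$-periodic, piecewise linear function through
$$(0,\tfrac32),\quad(2,\tfrac32),\quad(11,2),\quad(16,2),\quad(24,\tfrac32).$$
The set $D=\{-7\le y\le Y(x)\}$ is forward invariant for any $F(t)\in[r_0,3]$. To see this, we check $Q<Y'P$ on each piece of its upper edge.

- On $[0,2]$, we have $\varphi(x-y)\le1/2$, so $Q<0$.
- On $[2,11]$, we have $Q\le5.5\eta$ and $P\ge r_0+1-c(1+9\eta)\ge115\eta$. Hence $Q<P/18$.
- On $[11,16]$, we have $\varphi(x-y)\le1+3\eta<\varphi(2)$, so $Q<0$.
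- On $[16,24]$, we have $Q\le-2c\le-1$ and $P\le4$. Hence $Q<-P/16$.

The branch $B$ lies in $D$. By Step 1, every solution in $D$ slides when $F>r$.

*3. Every solution enters $D$ when $F>R$.* Such a solution slides. Suppose that it always stays above $D$, so that $3/2<y\le7$. Put $p=x-y$.

The height $y$ can increase only when $y<p<y^*$ modulo $24$, and hence only when $3<x<14$ modulo $24$. Since $\varphi(p)\le1+\eta(16-p)$ on $[0,12]$, we then have $Q\le c\eta(14-x)$.

Also $P>f(x)-f(14)$. This is at least $1/2$ on $[3,12.5]$ and at least $\eta(14-x)$ on $[12.5,14]$. Each copy of $[3,14]$ is therefore crossed once, and the gain in $y$ there is at most
$$c(121\eta+1.5)<2.51c .$$

While $p$ crosses $[14,23]$, we have $-Q\ge2c$ and $0<P<5.1$. Since $\dot p=P-Q$, the loss in $y$ there is at least
$$9\cdot\frac{2c}{5.1+2c}>2.53c .$$
Thus $y$ loses a fixed amount per spatial period, which is impossible.

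*4. A barrier for $F\le r$.* Let $\Lambda$ be the polygonal line through
$$(-5,-7),\quad N,\quad(-11,\tfrac12),\quad(-11,7).$$
On its first piece, $P\le F-r$. On its last piece, $P\le r-1+c/4<0$.

The middle piece is $(x,y)=(2s-10,-s)$ with $-1/2\le s\le5/2$. On it,
$$P+2Q=F-f(10-2s)-c\varphi(10-3s)+2c\varphi(s).$$
For $1\le s\le5/2$, the inequality $\varphi(s)\le1+\eta(s+2)$ gives
$$P+2Q\le F-r-\eta(5c-2)(\tfrac52-s)\le0 .$$
For $s\le0$, we have $P+2Q\le F-1<0$. For $0\le s\le1$, the expression is affine in $s$ and negative at both ends. So no solution crosses $\Lambda$ to the right.

*5. Starting and stopping.* By Steps 1 and 2, sliding starts from $B$ exactly at $F=r$ and at $F=-R$. By Steps 2 and 3, a forward slide started from either branch enters $D$ and continues down to $F=r$. By Step 4, it stops for $F$ just below $r$, where $B$ is the only stable equilibrium in $D$. This proves direction memory. The bound on the ratio follows from $r\le1.1125\,\delta$ and $R>1+c$.

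For rectification, repeat the proof of Theorem 2 with $D$ in place of both $U$ and $Z(F)$. The positive half-wave expands distances by at most $e^{\pi\ell T}$, where $\ell$ is a Lipschitz constant of Eq. (2). The preceding pause contracts them by $e^{-\lambda_0KT}$, where $\lambda_0>0$ is a contraction rate near $B(0)$. Any $K>\pi\ell/\lambda_0$ suffices. ∎

The corners in Eq. (6) are not essential. Fix $c$ and a small $\varepsilon>0$, and convolve $f$ with a sufficiently narrow, even, smooth probability density. Move the edges of the strip to the extrema of the smoothed $\varphi$.

Strong convexity preserves $B$ on $[-R+\varepsilon,r-\varepsilon]$. By strictness and compactness, $D$ remains trapping, has no equilibrium for $F\ge r+\varepsilon$, and absorbs the strip for $F\ge R+\varepsilon$. At $F=r-\varepsilon$, the barrier is strict. The vector field near $B$ and $M$ is then affine, so the convolution leaves it unchanged. Hence smooth repulsive forces also give arbitrarily large ratios between the reverse and forward thresholds.

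In summary, two overdamped particles with equal mobilities and symmetric repulsive forces can form an almost ideal mechanical diode, whose polarity is set by the last slide. Two is the smallest possible number, since a single overdamped particle always has the threshold $\max f$. For the sinusoidal force, we have established the three friction regimes for $c\le1$ and identified the transitions between them. We have bounded $c_+$ but not evaluated it, and we have not treated the borderline case $c=c_+$. The three-particle model of Ref. [2] and the lifetime of the memory under thermal noise remain open.
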